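\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\title{Comparing Information Structures under Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize when one information structure supports every communication equilibrium outcome of another in every game, and hence when two structures are equivalent under mediation. For every profile of misreporting strategies, there must be a garbling of the first structure into the second under which each misreport could have been simulated in the second. The result allows any number of players and needs no support restriction. In contrast to the known comparisons for other solution concepts, one garbling need not serve for all games, even when the two structures are equivalent, and deciding dominance is coNP-hard. One garbling suffices exactly when dominance survives the addition of independent private payoff information.
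\end{abstract}

\section{Introduction}

Players who talk through a mediator can reach precisely the communication equilibria of \citet{myerson1982} and \citet{forges1986}. What they know affects this set in two opposing ways. Information held collectively gives the mediator more to work with, while information held individually gives a player more ways to exploit the mediator. We ask when one information structure \emph{dominates} another, meaning that in every game it supports all of the other's communication equilibrium outcomes, and when two structures are \emph{equivalent}, meaning that each dominates the other.

\citet{lrs2013} characterize equivalence for Nash equilibrium, agent normal-form correlated equilibrium, and the belief-invariant Bayesian solution. In each case, two structures are equivalent when each can be turned into the other by a suitable garbling. Their characterization does not cover communication equilibrium, and we know of no later one that does. The difficulty is that a mediator applies a garbling to reports rather than to signals. A player who lies can feed it profiles that never occur, alter the signals generated for others, and learn things that he would not otherwise learn.

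Theorem \ref{thm:main} settles both questions for finite information structures. Say that a garbling \emph{neutralizes} a misreporting strategy if a player in the target structure could have reproduced, on his own, everything that the misreport does and reveals. One structure dominates another if and only if, for every profile of misreporting strategies, some garbling neutralizes each strategy in the profile.

The garbling is allowed to depend on the misreports. Theorem \ref{thm:secure} describes the stronger relation in which one garbling neutralizes them all. Such a garbling converts equilibria into equilibria in every game, can be found by linear programming, and exists exactly when dominance survives giving the players independent private information about payoffs. Proposition \ref{prop:independent} shows that the two relations coincide when the target's beliefs about the state are linearly independent.

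In general they differ. Proposition \ref{prop:two} separates them with two players and two states. Theorem \ref{thm:hard} shows that deciding dominance is coNP-hard. Unless $\mathrm{NP}=\mathrm{coNP}$, therefore, no efficiently checkable requirement on a single garbling of polynomial size characterizes dominance. Finally, Theorem \ref{thm:equiv} exhibits two equivalent structures for which no single garbling carries the equilibria of the second to the first. The natural extension of the Lehrer--Rosenberg--Shmaya theorem to communication equilibrium is thus false.

\subsection{Related work}

The paper belongs to the literature that extends \citet{blackwell1953} to games. \citet{gossner2000} compares information structures by their Nash equilibrium outcomes, and \citet{bm2016} compare them by their Bayes correlated equilibria. \citet{peski2008} treats zero-sum games, and \citet{lrs2010} treat games with common interests. In these results, as in \citet{lrs2013}, the maps that certify a comparison do not depend on the game.\footnote{\citet{knpw2022} order distributions of signals by the incentive compatible mechanisms they permit in a setting with two opposed agents.}

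Our notion of neutralization comes from work on secure communication. \citet{gossner1998} characterizes the protocols that securely generate an information structure: no deviator can change the distribution of the others' signals or learn more about them than his own signal reveals. \citet{hp2008} relate game-theoretic implementation of a mediator to simulation in cryptography. The equivalence of the first two statements of Theorem \ref{thm:secure} is the counterpart of those results in our setting. They fix one protocol for all games. Our question lets the mediator choose it after seeing the game, and Section \ref{sec:limits} shows that this changes the answer.

\citet[Theorem 4.3]{wz2026} rank the evidence structures of a single sender by their mediated outcomes. Their condition also asks for a garbling for each reporting strategy, and they verify incentives by showing that composing the garbling with the old mediator creates no new deviation. Claim \ref{claim:nogain} is an argument of that kind.

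\section{Model}

There are $n$ players and a finite set $\Theta$ of states with a fixed prior. An \emph{information structure} $S=(T,\pi)$ consists of finite signal sets $T_i$, with $T=\prod_iT_i$, and a distribution $\pi\in\Delta(\Theta\times T)$ whose marginal on $\Theta$ is the prior. Each signal has positive probability, but profiles of signals need not. We also write $\pi$ for its marginals and conditionals. A \emph{game} $G$ consists of finite action sets $A_i$, with $A=\prod_iA_i$, and payoffs $u_i\colon\Theta\times A\to\R$.

A \emph{mediator} is a map $q\colon T\to\Delta(A)$. Players privately report their signals, the mediator draws an action profile from $q$, and each player is privately told his own component. A deviation by player $i$ consists of a \emph{reporting strategy} $\rho_i\colon T_i\to\Delta(T_i)$ and a rule for choosing an action given his signal, report, and recommendation. The mediator is a \emph{communication equilibrium} if no deviation is better than truthful reporting and obedience when the others are truthful and obedient. Its \emph{outcome} is the resulting distribution on $\Theta\times A$.

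Let $S'=(T',\pi')$ be a second information structure. We write $S\succeq S'$ if, in every game, every communication equilibrium outcome under $S'$ is a communication equilibrium outcome under $S$. We write $S\sim S'$ if $S\succeq S'$ and $S'\succeq S$.

A \emph{garbling from $S$ to $S'$} is a map $\phi\colon T\to\Delta(T')$ such that
\[
\sum_{t}\pi(\theta,t)\phi(t'\mid t)=\pi'(\theta,t')\qquad\text{for all }\theta,t'.
\]
It is unrestricted at profiles of probability zero. Given a mediator $q'$ for $S'$, the mediator $q'\circ\phi$ draws $t'$ from $\phi$ and then applies $q'$. The two mediators have the same outcome.

\section{Garblings and mediated outcomes}

When can a mediator under $S$ use a garbling to imitate a mediator under $S'$ without inviting lies? We first let the garbling depend on the game and then ask when it need not. Proofs are in the appendix.

\subsection{Dominance and equivalence}

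Suppose that player $i$ reports according to $\rho_i$, the others report truthfully, and $\phi$ is applied to the reports. The player's \emph{record} $x=(t_i,s_i,t_i')$ lists his signal, his report, and the new signal generated for him. Let $X_i=T_i\times T_i\times T_i'$. The joint distribution of the state, the others' new signals, and the record is
\[
P_i^{\phi,\rho_i}(\theta,t'_{-i},x)=\rho_i(s_i\mid t_i)\sum_{t_{-i}}\pi(\theta,t_i,t_{-i})\,\phi(t_i',t'_{-i}\mid s_i,t_{-i}).
\]
The garbling $\phi$ \emph{neutralizes} $\rho_i$ if there is a map $K\colon T_i'\to\Delta(X_i)$ such that
\begin{equation}\tag{N}\label{eq:N}
P_i^{\phi,\rho_i}(\theta,t'_{-i},x)=\sum_{z\in T_i'}\pi'(\theta,z,t'_{-i})K(x\mid z)\qquad\text{for all }\theta,t'_{-i},x.
\end{equation}
In words, the strategy leaves the distribution of $(\theta,t'_{-i})$ unchanged, and the record is no more informative about $(\theta,t'_{-i})$, in Blackwell's sense, than player $i$'s signal under $S'$.

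\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $S\succeq S'$.
\item In every game, every Bayes Nash equilibrium outcome under $S'$ is a communication equilibrium outcome under $S$.
\item For every profile $(\rho_1,\dots,\rho_n)$ of reporting strategies under $S$, there is a garbling from $S$ to $S'$ that neutralizes $\rho_i$ for every $i$.
\end{enumerate}
In particular, $S\sim S'$ if and only if \textup{(iii)} holds in both directions. In \textup{(i)} and \textup{(ii)}, it is enough to consider games in which player $i$ has $|T_i|^2|T_i'|^2$ actions.
\end{theorem}

A neutralized strategy cannot be profitable, because the player could have produced its effects when facing the original mediator. Statement (iii) thus gives the mediator a reply to each profile of deviations, and the minimax theorem turns these replies into one garbling that deters every deviation in the game at hand. For the converse, we use games in which each player announces a signal in $T_i'$ and bets on the state and the others' announcements. Any equilibrium under $S$ that reproduces truthful announcements under $S'$ contains a garbling. If (iii) fails, some bets make every such garbling exploitable.

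Two examples illustrate the condition. First, let $\theta$ be a fair sign. Under $S$, two players observe fair signs whose product is $\theta$, and under $S'$ they observe nothing. Discarding the reports neutralizes every strategy, so $S\succeq S'$. There is no garbling in the other direction.

Second, let the state be a pair $(t_1,t_2)$ of independent fair bits. Under $S$, player $i$ observes $t_i$. Under $S'$, he also observes a bit $z_i$, where $(z_1,z_2)$ is uniform subject to $z_1+z_2=t_1t_2$ modulo two.\footnote{This is the correlation of \citet{pr1994}.} Each structure can be garbled into the other so that the distribution of a player's new signal depends only on his old one. Nevertheless, $S\not\succeq S'$. Under the only garbling from $S$ to $S'$, a player $1$ who observes $0$ and reports $1$ learns that $z_2=z_1+t_2$. Under $S'$, every signal with $t_1=0$ makes $z_2$ independent of $t_2$, and so does every mixture of such signals. This lie cannot be neutralized.

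\subsection{Secure garblings}

Following the terminology of \citet{gossner1998}, call a garbling \emph{secure} if it neutralizes every reporting strategy of every player. A \emph{private extension} $\Omega$ gives each player a finite-valued variable $\omega_i$ with full support, where $\omega_1,\dots,\omega_n$ are independent of one another and of the state and signals. In the extended structure $S^\Omega$, the state is $(\theta,\omega)$ and player $i$ observes $(t_i,\omega_i)$. Payoffs may now depend on $\omega$.

\begin{theorem}\label{thm:secure}
The following are equivalent:
\begin{enumerate}
\item There is a secure garbling from $S$ to $S'$.
\item There is a garbling $\phi$ such that, for every game and every communication equilibrium $q'$ under $S'$, the mediator $q'\circ\phi$ is a communication equilibrium under $S$.
\item $S^\Omega\succeq (S')^\Omega$ for every private extension $\Omega$.
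\end{enumerate}
They hold if and only if a system of linear inequalities of size polynomial in $|\Theta|$, $|T|$, and $|T'|$ is feasible.
\end{theorem}

A mediator who knows the game knows which lies are tempting and can choose the garbling accordingly. Private payoff information removes this advantage. A player can then conceal his preferences while lying about his signal, so the garbling used after any one report of preferences has to withstand every lie.

\begin{proposition}\label{prop:independent}
Suppose that, for each player $i$, the beliefs $\pi'(\cdot\mid z)\in\Delta(\Theta)$, $z\in T_i'$, are linearly independent. Then $S\succeq S'$ if and only if there is a secure garbling from $S$ to $S'$.
\end{proposition}

The hypothesis holds generically when no player has more signals under $S'$ than there are states. It pins down how often each signal must be used to simulate a lie, which prevents the effects of different lies from offsetting one another.

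\section{The limits of a single garbling}\label{sec:limits}

Statement (iii) of Theorem \ref{thm:main} chooses the garbling after the reporting strategies. We now show that this order cannot be reversed, first for dominance and then for equivalence.

\subsection{Dominance}

\begin{proposition}\label{prop:two}
There are information structures with two players and two states such that $S\succeq S'$ but no garbling from $S$ to $S'$ is secure.
\end{proposition}

In the example, the players' pooled information has one of two precisions. The precision is hidden from them under $S$ and public under $S'$. After consistent reports, the mediator has to announce the true precision. After inconsistent reports, he may announce either. One lie can be offset only by announcing high precision at a certain inconsistent profile, and another only by announcing low precision at the same profile, so no garbling is secure. In a given game, however, the mediator need only announce whichever precision the liar likes less.

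With more players, two potential liars can have opposed preferences over the announcement. Deterring both becomes computationally difficult.

\begin{theorem}\label{thm:hard}
Given two information structures as tables of rational probabilities, it is coNP-hard to decide whether $S\succeq S'$. This holds with five players and two states.
\end{theorem}

We construct structures for which dominance says that one sum of absolute values of linear forms is everywhere below another. This is a containment problem for zonotopes, which \citet{ka2021} show to be hard. For completeness, we give a direct reduction from \textsc{Partition}.

\subsection{Equivalence}

Mutual dominance is much more restrictive than dominance, and one might expect it to restore a single garbling. It does not.

\begin{theorem}\label{thm:equiv}
There are information structures with four players and two states such that $S\sim S'$ but no garbling from $S$ to $S'$ is secure.
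\end{theorem}

Under $S$, player $1$ holds a code, and the other three hold the encoded state. Under $S'$, those three also see a random sign whose bias in each state is known to player $1$. The mediator can add this sign to $S$, but he must choose its bias when the reported code fails to decode. A lie that invalidates the code in only one state calls for a substantial bias. A lie that invalidates it in both states then reveals too much. The two requirements are incompatible, yet every mixture of the two lies can be neutralized.

By Theorem \ref{thm:secure}, these two structures cease to be equivalent under some private extension. We do not know whether such an example exists with fewer than four players. Nor do we determine the complexity of equivalence, as opposed to dominance.

\begin{thebibliography}{99}
\bibitem[Bergemann and Morris(2016)]{bm2016} Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.
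\bibitem[Blackwell(1953)]{blackwell1953} Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.
\bibitem[Forges(1986)]{forges1986} Forges, F. (1986). An approach to communication equilibria. \emph{Econometrica} 54, 1375--1385.
\bibitem[Gossner(1998)]{gossner1998} Gossner, O. (1998). Secure protocols or how communication generates correlation. \emph{Journal of Economic Theory} 83, 69--89.
\bibitem[Gossner(2000)]{gossner2000} Gossner, O. (2000). Comparison of information structures. \emph{Games and Economic Behavior} 30, 44--63.
\bibitem[Halpern and Pass(2008)]{hp2008} Halpern, J. Y. and R. Pass (2008). Game theory with costly computation. arXiv:0809.0024.
\bibitem[Karp(1972)]{karp1972} Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.
\bibitem[Kattwinkel et~al.(2022)]{knpw2022} Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter (2022). Eliciting information from opposing factions. arXiv:2205.10910.
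\bibitem[Kulmburg and Althoff(2021)]{ka2021} Kulmburg, A. and M. Althoff (2021). On the co-NP-completeness of the zonotope containment problem. \emph{European Journal of Control} 62, 84--91.
\bibitem[Lehrer et~al.(2010)]{lrs2010} Lehrer, E., D. Rosenberg, and E. Shmaya (2010). Signaling and mediation in games with common interests. \emph{Games and Economic Behavior} 68, 670--682.
\bibitem[Lehrer et~al.(2013)]{lrs2013} Lehrer, E., D. Rosenberg, and E. Shmaya (2013). Garbling of signals and outcome equivalence. \emph{Games and Economic Behavior} 81, 179--191.
\bibitem[Myerson(1982)]{myerson1982} Myerson, R. B. (1982). Optimal coordination mechanisms in generalized principal--agent problems. \emph{Journal of Mathematical Economics} 10, 67--81.
\bibitem[P\k{e}ski(2008)]{peski2008} P\k{e}ski, M. (2008). Comparison of information structures in zero-sum games. \emph{Games and Economic Behavior} 62, 732--735.
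\bibitem[Popescu and Rohrlich(1994)]{pr1994} Popescu, S. and D. Rohrlich (1994). Quantum nonlocality as an axiom. \emph{Foundations of Physics} 24, 379--385.
\bibitem[Strassen(1965)]{strassen1965} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\bibitem[Whitmeyer and Zhang(2026)]{wz2026} Whitmeyer, M. and K. Zhang (2026). Mediated disclosure. arXiv:2610.36490.
\end{thebibliography}

\appendix
\section{Proofs}

Let $\mathcal K_i$ be the set of distributions given by the right side of \eqref{eq:N} as $K$ varies. Both $\mathcal K_i$ and the set of garblings are compact and convex, and $P_i^{\phi,\rho_i}$ is linear in each of $\phi$ and $\rho_i$. Since every reporting strategy is a mixture of pure ones, a garbling that neutralizes all pure strategies is secure. We will also use the following criterion.

\begin{lemma}\label{lem:criterion}
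Suppose player $i$ uses $\rho_i$ against $\phi$, and let $\zeta$ be a finite-valued random variable that determines his record. Suppose there are weights $w(\cdot\mid\zeta)\in\Delta(T_i')$ such that the distribution of $(\theta,t'_{-i})$ given $\zeta$ is $\sum_zw(z\mid\zeta)\pi'(\cdot\mid z)$, and $\E[w(z\mid\zeta)]=\pi'(z)$ for every $z\in T_i'$. Then $\phi$ neutralizes $\rho_i$.
\end{lemma}

\begin{proof}
The map $K(x\mid z)=\E[w(z\mid\zeta)\one\{\text{the record is }x\}]/\pi'(z)$ is stochastic and satisfies \eqref{eq:N}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with the effect of neutralization on incentives.

\begin{claim}\label{claim:nogain}
Let $q'$ be a communication equilibrium under $S'$ with payoffs $(U_i)_i$, and suppose $\phi$ neutralizes $\rho_i$. Against $q'\circ\phi$, every deviation with reporting strategy $\rho_i$ gives player $i$ at most $U_i$.
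\end{claim}

\begin{proof}
Let $\alpha_i$ be the deviation's action rule, and take $K$ from \eqref{eq:N}. Consider the following behavior against $q'$ under $S'$. On observing $z$, player $i$ draws $x=(t_i,s_i,t_i')$ from $K(\cdot\mid z)$ and reports $t_i'$. When recommended $a_i$, he plays $\alpha_i(t_i,s_i,a_i)$. By \eqref{eq:N}, the triple $(\theta,t'_{-i},x)$ has the same distribution as under the original deviation. Given this triple, recommendations are drawn from $q'(t_i',t'_{-i})$ in both cases. The two payoffs are therefore equal, and the payoff against $q'$ is at most $U_i$.
\end{proof}

Suppose (iii) holds. Fix a game and a communication equilibrium $q'$ under $S'$. Consider the zero-sum game in which the minimizer chooses a garbling $\phi$, the maximizer chooses a mixture over pure deviations for each player, and the payoff is the sum of the players' gains from deviating unilaterally against $q'\circ\phi$. Gains are measured from $U_i$, which is the payoff from truth and obedience for every $\phi$. The payoff is bilinear.

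Each mixture over pure deviations is equivalent to a reporting strategy and an action rule. By (iii) and Claim \ref{claim:nogain}, the minimizer can answer every choice of the maximizer with a payoff of at most zero. The minimax theorem yields one $\phi$ for which the players' maximal gains sum to at most zero. Each maximal gain is nonnegative, so each is zero. Hence $q'\circ\phi$ is a communication equilibrium with the same outcome as $q'$, proving (i).

Statement (i) implies (ii), since a mediator can recommend each player's Bayes Nash strategy evaluated at that player's report.

For the remaining implication, take functions $f_i\colon\Theta\times T'_{-i}\times X_i\to\R$. In the game $G_f$, player $i$ chooses an announcement in $T_i'$ and an element $x\in X_i$. He receives $f_i(\theta,t'_{-i},x)$, where $t'_{-i}$ is the profile of the others' announcements. This game has the number of actions stated in the theorem. Under $S'$, let each player announce his signal and choose an optimal $x$ given that signal. This is a pure Bayes Nash equilibrium $\sigma_f$, in which player $i$ receives
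\[
V_i=\max_{P\in\mathcal K_i}\langle f_i,P\rangle.
\]

\begin{claim}\label{claim:test}
Let $q$ be a communication equilibrium of $G_f$ under $S$ with the same outcome as $\sigma_f$, and let $\phi$ be the marginal of $q$ on announcements. Then $\phi$ is a garbling, and $\langle f_i,P_i^{\phi,\rho_i}\rangle\le V_i$ for all $i$ and $\rho_i$.
\end{claim}

\begin{proof}
Equality of outcomes makes $\phi$ a garbling and gives player $i$ the equilibrium payoff $V_i$. He could instead report according to $\rho_i$, observe his recommended announcement $t_i'$, and choose $x=(t_i,s_i,t_i')$. This yields $\langle f_i,P_i^{\phi,\rho_i}\rangle$.
\end{proof}

Suppose (ii) holds for the games $G_f$. Claim \ref{claim:test} with $f=0$ shows that a garbling exists. If (iii) fails at $(\rho_i)_i$, the compact convex set of vectors $(P_i^{\phi,\rho_i})_i$, with $\phi$ a garbling, is disjoint from $\prod_i\mathcal K_i$. Strict separation gives $f$ such that
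\[
\sum_i\langle f_i,P_i^{\phi,\rho_i}\rangle>\sum_iV_i\qquad\text{for every garbling }\phi.
\]
This contradicts Claim \ref{claim:test}. \qed

\subsection{Proof of Theorem \ref{thm:secure}}

Claim \ref{claim:nogain} shows that (i) implies (ii). Conversely, let $\phi$ be as in (ii). If $P_i^{\phi,\rho_i}\notin\mathcal K_i$, choose $f_i$ with $\langle f_i,P_i^{\phi,\rho_i}\rangle>V_i$, and set $f_j=0$ for $j\ne i$. Let $q'$ recommend $\sigma_f$. Then $q'\circ\phi$ is a communication equilibrium whose marginal on announcements is $\phi$, contradicting Claim \ref{claim:test}. Thus $\phi$ is secure.

Suppose $\phi$ is secure, and fix $\Omega$. Extend $\phi$ by returning to each player the value of $\omega_i$ that he reported. Conditional on $\omega_i$, a reporting strategy under $S^\Omega$ induces a reporting strategy under $S$, which $\phi$ neutralizes. A player under $(S')^\Omega$ can use the corresponding $K$ to draw $(t_i,s_i,t_i')$, and then draw his report of $\omega_i$ from its conditional distribution given $(\omega_i,t_i,s_i)$. The variables $\omega_{-i}$ are independent of all this. The extended garbling is therefore secure, and (iii) follows from Theorem \ref{thm:main}.

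Suppose (iii) holds. Let $\omega_i$ be uniform on the set of maps $T_i\to T_i$, and let $\iota$ denote the identity map. Consider the strategies under which player $i$ reports $(\omega_i(t_i),\iota)$. By Theorem \ref{thm:main}, some garbling $\widehat\phi$ from $S^\Omega$ to $(S')^\Omega$ neutralizes all $n$ of them. Let $\phi(\cdot\mid t)$ be the marginal on $T'$ of $\widehat\phi$ at the reports $(t_j,\iota)_j$.

Since $\omega$ is part of the state, we may condition the defining identities of $\widehat\phi$ on it. Conditioning on $\omega_j=\iota$ for all $j$ shows that $\phi$ is a garbling. Now condition \eqref{eq:N} on an arbitrary $\omega_i$ and on $\omega_j=\iota$ for all $j\ne i$. On this event every player reports $\iota$, so $\phi$ is applied, and player $i$ uses the pure strategy $\omega_i$. Summing out the additional coordinates gives \eqref{eq:N} for $\phi$ and that strategy. Hence $\phi$ is secure.

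Finally, suppose a garbling neutralizes every pure strategy that misreports at most one signal. A player's gain from a deviation is the sum of his gains at his separate signals, so a profitable deviation exists only if one exists with such a strategy. By Claim \ref{claim:nogain}, the garbling satisfies (ii) and is therefore secure. There are at most $\sum_i|T_i|^2$ such strategies, and for each of them \eqref{eq:N} is linear in $(\phi,K)$. \qed

\subsection{Proof of Proposition \ref{prop:independent}}

A secure garbling implies dominance by Theorem \ref{thm:main}. Conversely, suppose $S\succeq S'$. Let each $\rho_i$ report uniformly at random, and let $\phi$ neutralize these strategies. Fix a player $i$, the associated $K$, and a pure strategy $\widehat\rho_i$. Then \eqref{eq:N} holds for $\widehat\rho_i$ with the nonnegative array
\[
\widehat K(x\mid z)=|T_i|\,\one\{s_i=\widehat\rho_i(t_i)\}\,K(x\mid z).
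\]
Summing over $t'_{-i}$ and $x$ gives
\[
\sum_z\pi'(\theta,z)=\sum_z\pi'(\theta,z)\sum_x\widehat K(x\mid z)\qquad\text{for every }\theta.
\]
By linear independence, every row of $\widehat K$ sums to one. Thus $\phi$ neutralizes $\widehat\rho_i$. \qed

\subsection{Proof of Proposition \ref{prop:two}}

We first describe a construction that is also used for Theorem \ref{thm:hard}. Let $n\ge2$. A \emph{table} consists of finite sets $B_i$, a distribution $\nu$ on the set of \emph{cells} $B=\prod_iB_i$ whose marginals have full support, and a map $c$ from $\supp\nu$ onto a finite set $Z$ of \emph{colors}. Let $\mu$ be the distribution of the color.

Choose distinct rational numbers $\gamma_z\in(0,1)$. Let $d$ be least with $2^d>|Z|$, and choose distinct nontrivial characters $\chi_z\colon\mathbb F_2^d\to\{\pm1\}$. The table defines two structures with $\Theta=\{\pm1\}$. Under $S$, player $i$ observes $(b_i,v_i)\in B_i\times\mathbb F_2^d$. Under $S'$, he observes a common color $z$ and a sign $e_i$. The distributions are
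\begin{align*}
\pi(\theta,b,v)&=2^{-dn-1}\nu(b)\bigl[1+\theta\gamma_{c(b)}\chi_{c(b)}(v_1+\dots+v_n)\bigr],\\
\pi'(\theta,z,e)&=2^{-n-1}\mu(z)\bigl[1+\theta\gamma_ze_1\cdots e_n\bigr].
\end{align*}

A \emph{completion} is a map $C\colon B\to\Delta(Z^n)$ that gives every player the color $c(b)$ whenever $b\in\supp\nu$. Let $r_i\colon B_i\to\Delta(B_i)$. Draw $b$ from $\nu$, replace $b_i$ by a report drawn from $r_i$, and apply $C$. We say that $C$ \emph{absorbs} $r_i$ if the colors given to the players other than $i$ coincide and have distribution $\mu$.

\begin{lemma}\label{lem:table}
For the structures defined by a table, $S\succeq S'$ if and only if, for every profile $(r_i)_i$, some completion absorbs every $r_i$. If there is a secure garbling, then one completion absorbs all strategies of all players.
\end{lemma}

\begin{proof}
Let $\phi$ be a garbling. Define $C(b)$ as the distribution of the colors generated by $\phi(b,v)$ when $v$ is uniform. Under truthful reporting, put
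\[
M=\E[\theta\mid t]=\gamma_{c(b)}\chi_{c(b)}\Bigl(\sum_jv_j\Bigr),\qquad M'=\E[\theta\mid t']=\gamma_z\prod_je_j.
\]
Then $M'=\E[M\mid t']$, and both variables have second moment $\sum_z\mu(z)\gamma_z^2$. Hence $M=M'$ and $z=c(b)$ almost surely, so $C$ is a completion.

Under $\pi$, the vector $v$ is uniform and independent of $b$. If $\phi$ neutralizes the strategy that reports $b_i$ according to $r_i$ and reports $v_i$ truthfully, then $t'_{-i}$ has its distribution under $\pi'$, so $C$ absorbs $r_i$. With Theorem \ref{thm:main}, this proves necessity and the last assertion.

For sufficiency, fix $(\rho_i)_i$. Let $r_i$ be the distribution of the report of $b_i$ under $\rho_i$, averaged over $v_i$, and let $C$ absorb every $r_i$. At the reports $(\widehat b,\widehat v)$, let $\phi$ draw colors from $C(\widehat b)$. If $\widehat b\in\supp\nu$, it draws $e$ uniformly subject to $\prod_je_j=\chi_{c(\widehat b)}(\sum_j\widehat v_j)$. Otherwise it draws $e$ uniformly. This is a garbling.

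Suppose player $i$ uses $\rho_i$. Let $z$ be the common color of the other players, and let $\zeta$ consist of the record, $b$, and $z$. Set $\xi=e_i\chi_z(v_i+\widehat v_i)$ if $\widehat b\in\supp\nu$ and $z=c(b)$, and set $\xi=0$ otherwise. By orthogonality of characters, the distribution of $(\theta,e_{-i})$ given $\zeta$ is
\[
2^{-n}\Bigl[1+\theta\gamma_z\,\xi\prod_{j\ne i}e_j\Bigr].
\]
This is the mixture of the beliefs of the signals $(z,\pm1)$ under $S'$ with weights $(1\pm\xi)/2$. The sign $e_i$ is fair and independent of the other components of $\zeta$, so $\E[\xi\mid z]=0$. The average weight on each of $(z,\pm1)$ is therefore $\mu(z)/2$. Lemma \ref{lem:criterion} shows that $\phi$ neutralizes $\rho_i$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $B_1=B_2=\mathbb Z/3\mathbb Z$. Let $\nu$ be uniform on the six cells with $b_2-b_1\in\{0,1\}$, and let $c(b)=b_2-b_1$.

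Fix $(r_1,r_2)$. Given player $1$'s signal and report, the reported difference takes two distinct values with equal probability. Thus the probability $o(z)$ that the reported cell is in the support and has color $z$ is at most $1/2$. At every cell outside the support, give player $2$ the color $z$ with probability proportional to $1/2-o(z)$, or any color if both numbers vanish. This absorbs $r_1$. Choose player $1$'s color in the same way to absorb $r_2$. By Lemma \ref{lem:table}, $S\succeq S'$.

Now suppose one completion absorbs every strategy. If player $1$ reports $0$ in place of $2$, the cells $(2,0)$ and $(2,2)$ become $(0,0)$ and $(0,2)$. The first of these has color $0$, so player $2$ must receive color $1$ at $(0,2)$. If player $1$ instead reports $0$ in place of $1$, the cells $(1,1)$ and $(1,2)$ become $(0,1)$ and $(0,2)$. The first has color $1$, so player $2$ must receive color $0$ at $(0,2)$. This is a contradiction, so no garbling is secure.
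\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Given positive integers $a_1,\dots,a_k$, it is NP-complete to decide whether $\sum_j\varepsilon_ja_j=0$ for some signs $\varepsilon_j$ \citep{karp1972}. Call such signs a \emph{partition}, and let $a^*=\max_ja_j$.

\begin{claim}\label{claim:partition}
There is no partition if and only if every $\lambda=(\lambda_0,\dots,\lambda_k)\in\R^{k+1}$ satisfies
\[
\sum_{j=1}^k\bigl(|\lambda_j|+|\lambda_0|\bigr)+\frac{|\lambda_0|}{a^*}\le\sum_{j=1}^k\bigl(|\lambda_j-\lambda_0|+|\lambda_j+\lambda_0|\bigr)+\frac1{a^*}\Bigl|\sum_{j=1}^ka_j\lambda_j\Bigr|.
\]
\end{claim}

\begin{proof}
Since $|x-y|+|x+y|=|x|+|y|+\bigl||x|-|y|\bigr|$, the inequality reads
\[
|\lambda_0|\le a^*\sum_{j=1}^k\bigl||\lambda_j|-|\lambda_0|\bigr|+\Bigl|\sum_{j=1}^ka_j\lambda_j\Bigr|.
\]
A partition $\varepsilon$ violates it at $\lambda=(1,\varepsilon)$. Suppose there is no partition. By homogeneity we may take $|\lambda_0|=1$. Choose signs with $\lambda_j=\varepsilon_j|\lambda_j|$. The right side is at least $|\sum_j\varepsilon_ja_j|\ge1$.
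\end{proof}

Let $p=2k+1$. After dividing by $4p^2$, the inequality in Claim \ref{claim:partition} takes the form
\begin{equation}\label{eq:forms}
\sum_{j=1}^p|L_j(\lambda)|\le\sum_{j=1}^p|R_j(\lambda)|,
\end{equation}
where the linear forms $L_j$ and $R_j$ have coefficients of absolute value at most $1/(4p^2)$. Let $I=\{1,\dots,p\}\times\{\pm1\}$ and $Z=I\cup\{0\}$. For $\|\lambda\|_1\le1$, define probability vectors on $Z$ by
\begin{align*}
w_\lambda(j,\sigma)&=\frac1{2p^2}+\sigma R_j(\lambda),& w_\lambda(0)&=1-\frac1p,\\
d_\lambda(j,\sigma)&=\frac1{2p}+\sigma L_j(\lambda),& d_\lambda(0)&=0.
\end{align*}
Both are affine in $\lambda$, and every entry other than $d_\lambda(0)$ is positive.

\begin{claim}\label{claim:kernel}
Inequality \eqref{eq:forms} holds at $\lambda$ if and only if some stochastic matrix $Q$ on $Z$ satisfies $w_0Q=d_0$ and $w_\lambda Q=d_\lambda$.
\end{claim}

\begin{proof}
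Let $\alpha$ and $\beta$ be the left and right sides of \eqref{eq:forms}. If $Q$ exists, then $2\alpha=\|(w_\lambda-w_0)Q\|_1\le\|w_\lambda-w_0\|_1=2\beta$.

Conversely, suppose $\alpha\le\beta$. If $\beta=0$, let every row of $Q$ be $d_0$. Otherwise, let $\varepsilon_j$ and $\eta_j$ be the signs of $L_j(\lambda)$ and $R_j(\lambda)$, with the sign of zero taken to be $+1$. For $\tau=\pm1$ and every $j$, let row $(j,\tau\eta_j)$ assign to $(l,\sigma)\in I$ the probability
\[
\one\{\sigma=\tau\varepsilon_l\}\frac{|L_l(\lambda)|}{\beta}+\frac{1-\alpha/\beta}{2p}.
\]
The $p$ rows with a given $\tau$ have total weight $\tau\beta$ under $w_\lambda-w_0$, and row $0$ has weight zero. Hence $(w_\lambda-w_0)Q=d_\lambda-d_0$. Under $w_0$, the rows in $I$ send to $(l,\sigma)$ the mass
\[
\frac1{2p}\left[\frac{|L_l(\lambda)|}\beta+\frac{1-\alpha/\beta}{p}\right]\le\frac1{2p}.
\]
Choose row $0$ to supply the remaining mass, so that $w_0Q=d_0$.
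\end{proof}

We now build a table with five players and color set $Z$. Let $\Lambda_1$ be the set of unit coordinate vectors in $\R^{k+1}$ and their negatives, let $\Lambda_2=\{0\}$, and let $\Lambda=\Lambda_1\cup\Lambda_2$. For $i=1,2$, put $B_i=\Lambda_i\cup\{*\}$. Write $b^*=(*,*)$. For $\lambda\in\Lambda_i$, let $b^\lambda$ be the pair in which player $i$ has $\lambda$ and the other player has $*$.

Players $3$, $4$, and $5$ observe a common signal in the disjoint union of $Z$, $\Lambda\times I$, and a copy $\{\bar z\colon z\in Z\}$ of $Z$. We display it as a single last coordinate. The support consists of the following cells, with probabilities proportional to their weights:
\[
\begin{array}{llll}
\text{cell}&\text{range}&\text{weight}&\text{color}\\\hline
(b^\lambda,y)&\lambda\in\Lambda,\ y\in Z&w_\lambda(y)&0\\
(b^\lambda,(\lambda,z))&\lambda\in\Lambda,\ z\in I&d_\lambda(z)&z\\
(b^*,(\lambda,z))&\lambda\in\Lambda,\ z\in I&1&0\\
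(b^*,\bar z)&z\in Z&W&z
\end{array}
\]
Here $W$ is the total weight of the cells in the first three rows. Since $2^d\le2|Z|$, the associated structures $S$ and $S'$ can be written down in polynomial time. It remains to prove the following claim.

\begin{claim}
$S\succeq S'$ if and only if \eqref{eq:forms} holds for every $\lambda$.
\end{claim}

\begin{proof}
Given a completion, let row $y$ of $Q$ be the distribution of player $3$'s color at the cell $(b^*,y)$, which lies outside the support. Suppose player $i\in\{1,2\}$ reports $*$ in place of $\lambda\in\Lambda_i$. The affected cells originally contribute the measure $\delta_0+d_\lambda$ to player $3$'s color. Afterward they contribute $w_\lambda Q+\delta_0$. The change, in units of weight, is
\begin{equation}\label{eq:change}
w_\lambda Q-d_\lambda.
\end{equation}

Suppose $S\succeq S'$. Any $\bar\lambda$ with $\|\bar\lambda\|_1=1$ is a convex combination $\sum_{\lambda\in\Lambda_1}\beta_\lambda\lambda$. Let player $1$ replace each $\lambda$ by $*$ with probability $\beta_\lambda$, let player $2$ replace $0$ by $*$, and let all other reports be truthful. By Lemma \ref{lem:table}, some completion absorbs both strategies. Then \eqref{eq:change} gives $w_{\bar\lambda}Q=d_{\bar\lambda}$ and $w_0Q=d_0$. Claim \ref{claim:kernel} and homogeneity give \eqref{eq:forms}.

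Conversely, suppose \eqref{eq:forms} always holds. Consider completions that give all players the same color. We show that, for any $h_1,\dots,h_5\in\R^Z$, there is such a completion under which no misreport by any player $i$ raises the expectation of $h_i$. This suffices. Indeed, fix $(r_i)_i$, and let $\mu_i$ be the distribution of the color when only $i$ misreports. The vectors $(\mu_i-\mu)_i$ generated by these completions form a compact convex set. If it did not contain zero, separation would give $h$ with $\sum_ih_i\cdot(\mu_i-\mu)>0$ for all of them. So it contains zero, and Lemma \ref{lem:table} gives $S\succeq S'$.

Fix $h$. Apply Claim \ref{claim:kernel} to mixtures of $\Lambda_1$. The minimax theorem, on the set of stochastic matrices with $w_0Q=d_0$, then yields one such matrix with
\[
(w_\lambda Q-d_\lambda)\cdot h_1\le0\qquad\text{for every }\lambda\in\Lambda_1.
\]
Color the cells outside the support as follows. At $(b^*,y)$, use row $y$ of $Q$. At $(b^\lambda,\cdot)$ with $\lambda\in\Lambda_i$, use a color that minimizes $h_i$. If exactly two of players $3$, $4$, and $5$ agree, treat the third as agreeing with them. Color all remaining cells arbitrarily.

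A misreport by one of the last three players has no effect. For $i\in\{1,2\}$, there are three kinds of misreport.
\begin{itemize}[nosep]
\item Reporting $*$ in place of $\lambda$ is unprofitable by \eqref{eq:change} and the choice of $Q$.
\item Reporting another element of $\Lambda_i$ in place of $\lambda$ leaves the color of cells in the first row unchanged. It gives cells in the second row a color that minimizes $h_i$.
\item Reporting $\lambda$ in place of $*$ gives all cells in the fourth row a color that minimizes $h_i$. This loses at least $W(\max h_i-\min h_i)$, and the other rows gain at most that amount.
\end{itemize}
Thus no misreport raises the expectation of $h_i$.
\end{proof}

Together with Claim \ref{claim:partition}, this shows that $S\succeq S'$ exactly when there is no partition. \qed

\subsection{Proof of Theorem \ref{thm:equiv}}

Let the states $1$ and $2$ be equally likely. Under $S$, player $1$ observes a uniformly random permutation $\tau$ of $\{1,2,3,4\}$, independent of $\theta$. Players $2$, $3$, and $4$ observe the \emph{key} $\tau(\theta)$.

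Let $m$ be the distribution on $\R^2$ with
\[
\text{mass }\tfrac7{46}\text{ at each of }\pm(1,-1),\ \pm(1,0),\ \pm(0,1),\qquad\text{mass }\tfrac1{46}\text{ at each of }\pm(6,0),\ \pm(0,6).
\]
It is invariant under negation and under exchange of coordinates. Under $S'$, players observe their signals from $S$ and something more. Player $1$ also observes $\ell=(\ell_1,\ell_2)$, drawn from $m$ independently of $(\theta,\tau)$. The other players also observe a common sign $\xi$ with
\[
\E[\xi\mid\theta,\tau,\ell]=\ell_\theta/6.
\]
The \emph{majority key} is the key reported by at least two of players $2$, $3$, and $4$, or the key $1$ if no two agree. A unilateral misreport by one of them does not change it.

\begin{claim}
$S'\succeq S$.
\end{claim}

\begin{proof}
Give player $1$ his reported permutation, and give the others the majority key. No unilateral misreport changes the other players' new signals. Under $S'$, each of $\ell$ and $\xi$ is separately independent of $(\theta,\tau)$. Every player can therefore simulate his record from his signal under $S$, and the garbling is secure.
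\end{proof}

\begin{claim}
$S\succeq S'$.
\end{claim}

\begin{proof}
Let $\kappa\colon\supp m\to[-1,1]$ be odd and invariant under exchange of coordinates. Write $\ell_3=\ell_4=\kappa(\ell)$. Define $\phi_\kappa$ as follows. Given the reported permutation $\sigma$ and the majority key $y$, put $w=\sigma^{-1}(y)$. Draw a fresh uniform permutation $\tau'$, an independent $\ell$ from $m$, and a sign $\xi$ with conditional mean $\ell_w/6$. Give player $1$ the signal $(\tau',\ell)$, and give the others $(\tau'(w),\xi)$.

Truthful reports give $w=\theta$, so $\phi_\kappa$ is a garbling. It neutralizes every strategy of players $2$, $3$, and $4$: their misreports have no effect, and their original key is independent of the state and the new signals.

Fix a strategy $\rho_1$, and let $g=\sigma^{-1}\tau$, so that $w=g(\theta)$. The distribution of $g$ depends only on $\rho_1$. Given player $1$'s record, the state is uniform, and in state $\theta$ the others receive the key $\tau'g(\theta)$ and a sign with mean $\ell_{g(\theta)}/6$. Let $P$ be the distribution of $(\ell_{g(1)},\ell_{g(2)})$.

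Write $P\le_{\rm cx}m$ if $\int V\,dP\le\int V\,dm$ for every convex $V$. For finitely supported distributions, this holds if and only if there is a mean-preserving stochastic map that carries $P$ to $m$ \citep{blackwell1953,strassen1965}. Suppose it holds. Put $\widetilde\tau=\tau'g$, and draw $\widetilde\ell$ by applying that map to $(\ell_{g(1)},\ell_{g(2)})$. Player $1$'s belief given his record is then the conditional average of the beliefs of the signals $(\widetilde\tau,\widetilde\ell)$ under $S'$. Moreover, $\widetilde\tau$ is uniform and independent of $\widetilde\ell\sim m$. By Lemma \ref{lem:criterion} and Theorem \ref{thm:main}, it is enough to choose $\kappa$, depending on $\rho_1$, so that $P\le_{\rm cx}m$.

Let $P_1$, $P_2$, and $P_0$ be the distributions of $(\ell_1,\kappa(\ell))$, $(\kappa(\ell),\ell_1)$, and $(\kappa(\ell),\kappa(\ell))$. By symmetry,
\[
P=(1-p_0-p_1-p_2)m+p_1P_1+p_2P_2+p_0P_0.
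\]
Here $p_0$ is the probability that neither $g(1)$ nor $g(2)$ lies in $\{1,2\}$, and $p_j$ is the probability that only $g(j)$ does. All these distributions are invariant under negation. We may therefore test the convex order with even convex functions satisfying $V(0)=0$, which are nonnegative. For such a function, put
\[
\bar V=23\int V\,dm=7\bigl[V(1,-1)+V(1,0)+V(0,1)\bigr]+V(6,0)+V(0,6).
\]
Any comparison of $m$ with a mixture of $P_1$ and $P_0$ also holds with $P_2$ in place of $P_1$, by exchange of coordinates.

\emph{Case 1: $p_0\le p_1+p_2$.} Let $\kappa(\ell)=-(\ell_1+\ell_2)$ at $\pm(1,0)$ and $\pm(0,1)$, and let $\kappa=0$ elsewhere. Then
\[
23\int V\,dP_1=\bar V-V(0,6),\qquad 23\int V\,dP_0=14V(1,1).
\]
In the identity
\[
14(1,1)=7(1,0)+3(0,1)+(1,-1)+(6,0)+2(0,6),
\]
the coefficients on the right sum to $14$. Convexity and nonnegativity give $14V(1,1)\le\bar V+V(0,6)$. Hence $P_j\le_{\rm cx}m$ and $(P_j+P_0)/2\le_{\rm cx}m$ for $j=1,2$. In this case $P$ is a convex combination of these four distributions and $m$.

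\emph{Case 2: $p_0>p_1+p_2$.} Let $\kappa=0$. Then $P_0=\delta_0$ and
\[
23\int V\,dP_1=14V(1,0)+V(6,0)\le2\bar V.
\]
Hence $P_0\le_{\rm cx}m$ and $(P_j+P_0)/2\le_{\rm cx}m$ for $j=1,2$. In this case $P$ is a convex combination of these three distributions and $m$.
\end{proof}

\begin{claim}
No garbling from $S$ to $S'$ is secure.
\end{claim}

\begin{proof}
Suppose $\phi$ is secure. For $w\in\{1,2,3,4\}$, apply $\phi$ to the reports $(\sigma,\sigma(w),\sigma(w),\sigma(w))$, with $\sigma$ uniform. Let $\Phi_w$ be the resulting joint distribution of the vector $\ell$ given to player $1$ and the sign $\xi$ given to player $2$. Put
\[
\kappa_w(\ell)=6\,\E_{\Phi_w}[\xi\mid\ell].
\]
For $w\in\{1,2\}$, the definition of a garbling gives $\ell\sim m$ and $\kappa_w(\ell)=\ell_w$.

Fix a permutation $g$, and let player $1$ report $\tau g^{-1}$. In state $\theta$, the pair $(\ell,\xi)$ then has distribution $\Phi_{g(\theta)}$. By \eqref{eq:N}, the same joint distribution of $(\theta,\ell,\xi)$ arises under $S'$ when $\ell$ is generated at random from player $1$'s signal $(\widetilde\tau,\widetilde\ell)$. In particular, $\ell$ is independent of $\theta$. Taking $g(1)=1$ shows that $\ell\sim m$ under every $\Phi_w$. For each $g$, we thus obtain a coupling of $\ell\sim m$ and $\widetilde\ell\sim m$ such that
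\begin{equation}\label{eq:coupling}
\E[\widetilde\ell_\theta\mid\ell]=\kappa_{g(\theta)}(\ell)\qquad\text{for }\theta=1,2.
\end{equation}

Take $g(1)=j\in\{1,2\}$ and $g(2)=w\in\{3,4\}$. Then $\E[\widetilde\ell_1\mid\ell]=\ell_j$. Since $\widetilde\ell_1$ and $\ell_j$ have the same second moment, they are equal almost surely. Let $\psi(x)=x\,\one\{|x|=1\}$. By \eqref{eq:coupling},
\[
\E[\psi(\ell_j)\kappa_w(\ell)]=\E[\psi(\widetilde\ell_1)\widetilde\ell_2]=-\frac7{23}.
\]
Put $\kappa=(\kappa_3+\kappa_4)/2$. Since $|\psi(\ell_1)+\psi(\ell_2)|\le1$ on the support of $m$, summing over $j$ and averaging over $w$ gives
\[
\E|\kappa(\ell)|\ge\frac{14}{23}.
\]
Now take $g(1)=3$ and $g(2)=4$. By \eqref{eq:coupling} and Jensen's inequality,
\[
\E|\kappa(\ell)|\le\frac12\,\E|\widetilde\ell_1+\widetilde\ell_2|=\frac{28+24}{92}=\frac{13}{23},
\]
a contradiction.
\end{proof}

The three claims prove the theorem. \qed

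\end{document}
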